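# The quantum shuffle product and the Hochschild-Serre spectral sequence without flatness.

Claude

*Autonomous unpublished manuscript*

**Abstract:**

C. Ospel proved that the quantum shuffle product is a morphism of complexes, and deduced a Hochschild-Serre identity for Hopf algebras with invertible antipode. We show that this product defines a differential graded algebra over which the bar resolution is free. The identity then yields a Hochschild-Serre spectral sequence with no flatness or invertibility hypothesis, in particular for every normal coideal subalgebra of every Hopf algebra. We determine exactly when the spectral sequence has its classical form. Finally we construct kernels of Hopf algebra maps for which the classical form fails, the first obstruction lying in any prescribed degree, and one for which it holds although flatness fails.

## Introduction

Shuffles have two classical uses. S. Eilenberg and S. MacLane [5] used them to make the bar construction of a commutative algebra a differential graded (dg) algebra. G. Hochschild and J.-P. Serre [8] used a shuffle identity to compute the second term of the spectral sequence of a group extension.

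C. Ospel [13] unified the two underlying formulas. For a braided $\sigma$-commutative algebra, he proved that the quantum shuffle product of M. Rosso [14] is a morphism of complexes. Dually, he obtained a Hochschild-Serre identity, which applies to an adjoint-stable Hopf subalgebra of a Hopf algebra with invertible antipode [13, Corollaries 2.1–2.3]. The source of his morphism carries a twisted differential, so that it does not directly give a product in homology, and no spectral sequence is derived. Related complexes and comparison maps for twisted tensor products are studied in [7] and [16].

For a normal subalgebra $B$ of an augmented algebra $A$, with quotient $Q=A/AB^+$, the expected spectral sequence is
$$E_2^{p,q}=H^p(Q,H^q(B,M))\Longrightarrow H^{p+q}(A,M).\tag{HS}$$
H. Cartan and S. Eilenberg [3, XVI.6] construct it when $A$ is projective over $B$. The Hopf algebra versions of D. Ştefan [18] and of the recent papers [9], [10] assume flatness. For commutative rings, L. Avramov [1] avoids flatness by using a Tor algebra in place of $Q$.

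In this paper we first strengthen Ospel's theorem. The quantum shuffle product is an associative product satisfying the ordinary Leibniz rule, and $\sigma$ need not be invertible (Theorem 1.1). In the augmented case we obtain a dg algebra $\mathcal Q$ with homology $\operatorname{Tor}^B_*(A,\mathbb K)$, over which the bar resolution of $A$ is free (Theorem 1.2). We then determine the image of the Hochschild-Serre identity, and show that it always gives a spectral sequence
$$E_2^{p,q}=H^p(\mathcal Q,H^q(B,M))\Longrightarrow H^{p+q}(A,M)$$
(Theorem 2.1). This covers all normal coideal subalgebras of all Hopf algebras.

One would like to replace $\mathcal Q$ by $Q$ in that generality. This is possible for commutative Hopf algebras, which are flat over their coideal subalgebras [11]. We prove that it is possible exactly when $\operatorname{Tor}^B_q(A,\mathbb K)=0$ for all $q>0$ (Theorem 3.1). We then show that this condition can fail for the kernel of a Hopf algebra map, that no bounded range of $q$ suffices to test it, and that it is strictly weaker than flatness (Theorem 4.1). Failure of flatness over Hopf subalgebras, with no normality required, is due to P. Schauenburg [15] and S. Skryabin [17].

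The inductive argument of Section 1.2 is adapted from [5], and the freeness argument of Section 1.3 from Milnor and Moore [12]. Section 4 uses the filtration by through strands, familiar from cellular algebras [6]. The multiplicative identity of [13, §3] is not considered here.

**Notations:** $\mathbb K$ is a field. Algebras are associative and unital, with product $\mu$. We put $\bar A=A/\mathbb K1$ and $T_A=\bigoplus_{p\ge0}\bar A^{\otimes p}$. The kernel of an augmentation $\varepsilon$ of $A$ is $A^+$, and $H^*(A,M)=\operatorname{Ext}^*_A(\mathbb K,M)$.

The map $\sigma_i$ is $\sigma$ applied to the factors $i,i+1$ of a tensor product. In a Hopf algebra we use Sweedler's notation, and put $x\triangleleft a=\sum S(a_{(1)})xa_{(2)}$.

## 1 The quantum shuffle product as a differential graded product.

### 1.1 Normal subalgebras.

**Definition 1.1** *Let $B$ be a subalgebra of $A$, and $\sigma:B\otimes A\to A\otimes B$ a linear map with $\sigma(B\otimes B)\subset B\otimes B$. We call $B$ $\sigma$-normal if:*
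$$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\quad\text{on }B\otimes B\otimes A,\tag{1}$$
$$\sigma(\mu\otimes\mathrm{Id})=(\mathrm{Id}\otimes\mu)\sigma_1\sigma_2,\qquad\sigma(\mathrm{Id}\otimes\mu)=(\mu\otimes\mathrm{Id})\sigma_2\sigma_1,\tag{2}$$
$$\sigma(1\otimes a)=a\otimes1,\qquad\sigma(b\otimes1)=1\otimes b,\tag{3}$$
$$\mu\sigma=\mu.\tag{4}$$
*An augmentation $\varepsilon$ of $A$ is compatible if*
$$(\mathrm{Id}\otimes\varepsilon)\sigma=\varepsilon\otimes\mathrm{Id}.\tag{5}$$

**Examples:** A braided $\sigma$-commutative algebra is $\sigma$-normal in itself. A central subalgebra is normal for the flip.

Let $A$ be any Hopf algebra. A *normal coideal subalgebra* is a subalgebra $B$ with $\Delta(B)\subset B\otimes A$ and $B\triangleleft A\subset B$. The Woronowicz braiding $\sigma(x\otimes a)=\sum a_{(1)}\otimes x\triangleleft a_{(2)}$ and the counit then satisfy (1)–(5). Indeed, $\triangleleft$ makes $B$ a module algebra, $\sum a_{(1)}(x\triangleleft a_{(2)})=xa$, and
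$$\sum(x\triangleleft a_{(2)})_{(1)}\otimes a_{(1)}(x\triangleleft a_{(2)})_{(2)}=\sum x_{(1)}\triangleleft a_{(1)}\otimes x_{(2)}a_{(2)}.\tag{6}$$
This includes the Hopf subalgebras considered in [13]. It also includes the *Hopf kernel*
$$\Big\{b\in A:\ \sum\pi(b_{(1)})\otimes b_{(2)}=1\otimes b\Big\}$$
of any Hopf algebra map $\pi$ defined on $A$.

For $x\in B^{\otimes q}$ and $y\in A^{\otimes p}$, the quantum shuffle product is
$$\varphi(x\otimes y)=\sum_w\operatorname{sgn}(w)\,T_\sigma(w)(x\otimes y).$$
Here $w$ runs over the $(q,p)$-shuffles, and $T_\sigma(w)$ is the product of the $\sigma_i$ along a reduced expression of $w$. Each crossing has an element of $B$ as its left input, so the formula makes sense. By (3) it induces a map $T_B\otimes T_A\to T_A$, which sends $T_B\otimes T_B$ into $T_B$.

### 1.2 A product on bar complexes.

Let $\beta=A\otimes T_A\otimes A$ be the normalized bar resolution. Its differential $d$ is the alternating sum of the products of adjacent factors. It contains the subcomplex $\mathcal D=A\otimes T_B\otimes B$. We identify $y\in T_A$ with $1\otimes y\otimes1$.

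We define three kinds of operators on $\beta$.

- For $a\in A$, $L_a$ is left multiplication by $a$.
- For $x\in\bar B^{\otimes q}$, $L_x(a\otimes y\otimes a')=\sum_i a_i\otimes\varphi(x_i\otimes y)\otimes a'$, where $\sigma_1\cdots\sigma_q(x\otimes a)=\sum_i a_i\otimes x_i$.
- For $b\in B$, $R_b(a\otimes y\otimes a')$ is obtained by placing $b$ on the left, moving it across $a$ and $y$ by $\sigma$, and multiplying it into $a'$.

Put $(a\otimes x\otimes b)\star v=L_aL_xR_b(v)$. Then $\mathcal D\star\mathcal D\subset\mathcal D$, and $x\star y=\varphi(x\otimes y)$ for $x\in T_B$, $y\in T_A$.

**Theorem 1.1** *Let $B$ be $\sigma$-normal in $A$. The product $\star$ makes $\mathcal D$ a dg algebra and $\beta$ a left dg $\mathcal D$-module. In particular,*
$$d(z\star v)=dz\star v+(-1)^{|z|}z\star dv.\tag{7}$$

**Proof:** For $z\in\mathcal D$ and $a\in A$, put $z\cdot a=z\star(a\otimes1)$. This is obtained by moving $a$ from the right end of $z$ up to the first factor, and multiplying. By (2),
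$$z\star(av)=(z\cdot a)\star v,\qquad(zb)\star v=z\star R_b(v).\tag{8}$$
Moreover $d(z\cdot a)=(dz)\cdot a$ and $dR_b=R_bd$. Both equalities hold face by face. We use (4) for the first face in the former and for the last face in the latter, and (2) for all other faces.

Let $\delta(z,v)$ be the difference of the two sides of (7). It is left $A$-linear in $z$ and right $A$-linear in $v$, and we have just seen that
$$\delta(zb,v)=\delta(z,R_bv),\qquad\delta(z,av)=\delta(z\cdot a,v).$$
It therefore suffices to treat $z=x\in\bar B^{\otimes q}$ and $v=y\in\bar A^{\otimes p}$. The cases $p=0$ and $q=0$ are trivial, and we proceed by induction on $p+q$.

Let $s(a\otimes y\otimes a')=1\otimes(\bar a\otimes y)\otimes a'$ be the usual contraction. It vanishes on $U=1\otimes T_A\otimes A$, so $d$ is injective on $U$ in positive degrees. Write $x=su$ and $y=sv$, with $u\in B\otimes T_B\otimes1$ and $v\in A\otimes T_A\otimes1$. Sorting the shuffles by their first letter gives
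$$x\star y=s\big(u\star y+(-1)^qx\star v\big).$$
Now $dsw\equiv w$ modulo $U$ for every $w\in\beta$, and $dx\equiv u$ modulo $1\otimes T_B\otimes B$. Also $(1\otimes T_B\otimes B)\star U\subset U$ by (3). Hence $\delta(x,y)\in U$. The induction hypothesis gives $d\delta(x,y)=0$. As $\delta(x,y)$ has degree $p+q-1\ge1$, it is zero.

For associativity, (8) reduces us to the equalities
$$R_bL_x(v)=R_b(x)\star v,\qquad L_xL_{x'}=L_{x\star x'}\qquad(b\in B,\ x,x'\in T_B).$$
By (1), moving one strand across a block commutes with the crossings inside that block. This proves the first equality. It also reduces the second to
$$\varphi(x\otimes\varphi(x'\otimes y))=\varphi(\varphi(x\otimes x')\otimes y).$$
Both sides are the signed sum over the shuffles of three blocks, each lifted along a reduced expression. Three mutually crossing strands come from $x$, $x'$ and $y$ respectively, so by (1) the lifts do not depend on the reduced expression. The unit is $1\otimes1$, by (3). $\square$

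**Remark:** Take $B=A$. Expanding $dx\star y$ and $x\star dy$ produces the twisted differential $\rho$ of [13, Lemma 1.2]. Thus (7), tensored with an arbitrary bimodule, gives [13, Corollary 2.2], without the invertibility of $\sigma$. The proof of (7) did not use (1).

### 1.3 Freeness of the bar resolution.

From now on $A$ has a compatible augmentation. Put
$$\mathcal B=\beta\otimes_A\mathbb K=A\otimes T_A,\qquad\mathcal Q=\mathcal D\otimes_B\mathbb K=A\otimes T_B\subset\mathcal B.$$
By (5), $R_b$ acts on $\mathcal B$ as the scalar $\varepsilon(b)$. Hence $\star$ makes $\mathcal Q$ a dg algebra with $\mathcal Q_0=A$, and $\mathcal B$ a dg $\mathcal Q$-module. In particular
$$H_*(\mathcal Q)=\operatorname{Tor}^B_*(A,\mathbb K)$$
is a graded algebra, whose degree zero part is $Q=A/AB^+$.

Let $T_B^+$ be the part of $T_B$ of positive degree. Choose a graded complement $Y$ of $T_B^+\star T_A$ in $T_A$.

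**Theorem 1.2** *The product $\mathcal Q\otimes Y\to\mathcal B$ is bijective.*

**Proof:** We must show that $T_B\otimes Y\to T_A$ is bijective. Surjectivity follows by induction on the degree.

Let $\mathrm{pr}:T_A\to Y$ be the projection, and define
$$\kappa(y)=\sum_jy_{\le j}\otimes\mathrm{pr}(y_{>j}),$$
the sum being over all ways of cutting the word $y$ in two. In $\kappa(x\star y)$, group the terms according to the numbers of letters of $x$ and of $y$ to the right of the cut. In each group, the right-hand part is a full quantum shuffle product. It is killed by $\mathrm{pr}$ unless it contains no letter of $x$. Therefore
$$\kappa(x\star y)=\sum_j(x\star y_{\le j})\otimes\mathrm{pr}(y_{>j}).$$

Suppose $\sum x_\alpha\star y_\alpha=0$, where $(y_\alpha)$ is a homogeneous basis of $Y$ and some $x_\alpha\ne0$. Let $p$ be the largest $|y_\alpha|$ with $x_\alpha\neq0$. Applying $\kappa$ and taking the component in $T_A\otimes Y_p$ gives $\sum_{|y_\alpha|=p}x_\alpha\otimes y_\alpha=0$, a contradiction. $\square$

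Put $F_p=\mathcal Q\star\mathcal B_{\le p}=\mathcal Q\star Y_{\le p}$. By (7) these are dg submodules of $\mathcal B$, and
$$F_p/F_{p-1}\simeq(\mathcal Q\otimes Y_p,\ d\otimes\mathrm{Id}).\tag{9}$$
Thus $\mathcal B$ is a semifree resolution of $\mathbb K$ over $\mathcal Q$.

## 2 The Hochschild-Serre theorem.

Let $M$ be a left $A$-module. The normalized cochain complexes of $A$ and $B$ are
$$C^*(A,M)=\operatorname{Hom}_A(\mathcal B,M),\qquad C^*(B,M)=\operatorname{Hom}_A(\mathcal Q,M),$$
with differential $f\mapsto f\circ d$. The algebra $A$ acts on the second complex by $(ag)(z)=g(z\star a)$. Every $b\in B^+$ is a boundary in $\mathcal Q$, so by (7) its action is null-homotopic. Hence $H^q(B,M)$ is a $Q$-module.

Give $C^p(A,C^q(B,M))$ the total differential $d_B+(-1)^qd_A$, and define
$$\Phi:C^*(A,M)\to\operatorname{Tot}C^*(A,C^*(B,M)),\qquad\Phi(f)(v)(z)=f(z\star v).$$
By (7), $\Phi$ is a morphism of complexes. This is the Hochschild-Serre identity of [13, §2.3], the right action on $M$ being given by $\varepsilon$.

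For a $Q$-module $N$, let $C^*(A|B,N)\subset C^*(A,N)$ consist of the cochains which vanish on the shuffles $T_B^+\star T_A$. It equals $\operatorname{Hom}_Q(Q\otimes_{\mathcal Q}\mathcal B,N)$. So it is a subcomplex, and by (9) its cohomology is
$$H^*(\mathcal Q,N):=\operatorname{Ext}^*_{\mathcal Q}(\mathbb K,N).$$

**Theorem 2.1** *Let $B$ be $\sigma$-normal in $A$, with a compatible augmentation, and let $M$ be a left $A$-module.*

*i) The map $\Phi$ is an isomorphism onto the subcomplex of all $g$ such that*
$$g(z'\star v)(z)=g(v)(z\star z')\qquad(z,z'\in\mathcal Q,\ v\in\mathcal B).$$

*ii) Filter $C^*(A,M)$ by the inverse image under $\Phi$ of the filtration by $p$. Then $\Phi$ induces isomorphisms*
$$E_1^{p,q}\simeq C^p(A|B,H^q(B,M)),$$
*and we obtain a first quadrant spectral sequence, natural in $M$,*
$$E_2^{p,q}=H^p(\mathcal Q,H^q(B,M))\Longrightarrow H^{p+q}(A,M).$$

**Proof:** i) The image of $\Phi$ satisfies the condition, by associativity. Conversely, if $g$ satisfies it, then $f(v)=g(v)(1)$ is $A$-linear and is the unique preimage of $g$.

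ii) The term $F^p$ of the filtration consists of the cochains vanishing on $F_{p-1}$. The filtration is finite in each degree, so the spectral sequence converges. By (9),
$$E_0^{p,q}=\operatorname{Hom}(Y_p,C^q(B,M)),\qquad E_1^{p,q}=\operatorname{Hom}(Y_p,H^q(B,M)).$$

If $y\in T_B^+\star T_A$ has degree $p$, then $\mathcal Q\star y\subset F_{p-1}$. So the map induced by $\Phi$ on $E_0$, and hence on $E_1$, is composition with $\mathrm{pr}:\bar A^{\otimes p}\to Y_p$. On $E_1$ it is therefore injective, with image $C^p(A|B,H^q(B,M))$. Since $\Phi$ commutes with $d_1$, this differential is $(-1)^qd_A$. $\square$

**Corollary 2.1** *If $\operatorname{Tor}^B_q(A,\mathbb K)=0$ for all $q>0$, this spectral sequence has the form* (HS).

**Proof:** The map $\mathcal Q\to Q$ is a quasi-isomorphism. By (9), so is $\mathcal B\to Q\otimes_{\mathcal Q}\mathcal B$. Thus $Q\otimes_{\mathcal Q}\mathcal B=Q\otimes Y$ is a free resolution of $\mathbb K$ over $Q$. $\square$

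## 3 The case of Hopf algebras.

Let $B$ be a normal coideal subalgebra of an arbitrary Hopf algebra $A$. For $b\in B^+$ we have $\Delta(b)\in1\otimes b+B^+\otimes A$, whence $S(b)\in B^+A\subset AB^+$. So $Q$ is a quotient Hopf algebra.

We give tensor products of copies of $A$ and $B$ the diagonal right $A$-coaction $y\mapsto\sum y_{(0)}\otimes y_{(1)}$. Formula (6) says that $\sigma$ is colinear.

**Remark:** Nothing is lost here by using left modules. For a bimodule $M$, the standard map $f\mapsto\big(y\mapsto\sum f(y_{(0)})S(y_{(1)})\big)$ identifies the Hochschild complex with $C^*(A,M)$ for the adjoint action on $M$. It commutes with the shuffles, because $\sigma$ is colinear. So Theorem 2.1 covers all the cases of [13, Corollary 2.3].

For Hopf algebras, Corollary 2.1 has a converse.

**Theorem 3.1** *Each $\operatorname{Tor}^B_q(A,\mathbb K)$ is a free right $Q$-module, and the following are equivalent:*

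*a) $\operatorname{Tor}^B_q(A,\mathbb K)=0$ for all $q>0$;*

*b) a spectral sequence* (HS) *exists for every $M$;*

*c) a spectral sequence* (HS) *exists for $M=A^*$.*

**Proof:** Project the diagonal coaction on $\mathcal Q$ to $Q$. The faces of $d$ given by products are colinear. So is the last face, because $b\in B$ has image $\varepsilon(b)1$ in $Q$. The right action $\mathcal Q\otimes A\to\mathcal Q$ is colinear because $\sigma$ is. Hence $H_q(\mathcal Q)$ is a right Hopf module over $Q$. By the fundamental theorem of Hopf modules [19, Theorem 4.1.1], $H_q(\mathcal Q)\simeq P_q\otimes Q$ for some vector space $P_q$.

We know that a) implies b), and b) implies c). For $M=A^*$ we have $C^*(B,M)=\mathcal Q^*$. So $H^q(B,M)=\operatorname{Hom}(Q,P_q^*)$ is a coinduced $Q$-module. The $E_2$ term of (HS) is then $P_q^*$ for $p=0$, and zero for $p>0$, so all its differentials vanish. Since $H^q(A,A^*)=0$ for $q>0$, condition c) forces $P_q=0$ for $q>0$. $\square$

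## 4 Hopf kernels in free orthogonal Hopf algebras.

In this section $\mathbb K=\mathbb C$. Let $V$ be a space of finite dimension at least $2$, with a nondegenerate symmetric bilinear form. The Hopf algebra $A_o(V)$ is generated by the entries of a matrix $u\in\operatorname{End}(V)\otimes A_o(V)$. In an orthonormal basis the relations are $uu^t=u^tu=1$, and $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$.

We use the following theorem of T. Banica [2]. The Hopf algebra $A_o(V)$ is cosemisimple, and every simple comodule occurs in some $V^{\otimes m}$. The maps $V^{\otimes l}\to V^{\otimes m}$ built from the form along the noncrossing pairings of $l+m$ points are a basis of the comodule maps.

We agree that only $0$ is divisible by $\infty$.

**Theorem 4.1** *For each $n\in\{1,2,3,\dots,\infty\}$ there is a surjection of Hopf algebras $A=A_o(V)\to Q$, with Hopf kernel $B$, such that:*

*i) $Q=A/AB^+$;*

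*ii) $\operatorname{Tor}^B_q(A,\mathbb C)\ne0$ if and only if $q$ is divisible by $n$;*

*iii) $A$ is neither left nor right flat over $B$.*

*Thus* (HS) *fails for $M=A^*$ when $n$ is finite, and holds for all $M$ when $n=\infty$.*

The proof occupies the rest of the section.

### 4.1 The construction.

Let $V_0\neq0$ be a finite dimensional space with a nondegenerate symmetric form, and let $G$ be a subgroup of $O(V_0)$. Put $\Lambda=\operatorname{End}_G(V_0)$. This algebra is stable under the adjoint $\lambda\mapsto\lambda^\dagger$, which we use to identify left and right modules. We also identify $V_0\otimes V_0$ with $\operatorname{End}(V_0)$, so that $(V_0\otimes V_0)^G=\Lambda$.

Give $\mathbb C^3$ a basis $e_1,e_0,e_{-1}$ with $\langle e_c,e_{c'}\rangle=\delta_{c+c',0}$. We call the indices *colours*. Put $V=V_0\otimes\mathbb C^3$ and $A=A_o(V)$. Let $Q$ be the quotient Hopf algebra defined by $\lambda u=u\lambda$ for $\lambda\in\Lambda$, and let $B$ be the Hopf kernel.

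The entries of $u^{-1}\lambda u-\lambda$ lie in $B^+$, so those of $\lambda u-u\lambda$ lie in the ideal $AB^+$. Hence $Q=A/AB^+$.

Let $\mathcal C$ be the linear category with objects $0,1,2,\dots$, in which $\mathcal C(l,m)$ is the space of $Q$-comodule maps $V^{\otimes l}\to V^{\otimes m}$. It contains the *labelled diagrams*, that is, the noncrossing pairings with an element of $\Lambda$ inserted on each strand. Under composition the labels multiply along the strands, and a closed loop labelled $\lambda$ contributes the scalar $\operatorname{tr}_V\lambda$.

**Lemma 4.1** *We have $\mathcal C(l,m)=\bigoplus_\pi\Lambda^{\otimes(l+m)/2}$, where $\pi$ runs over the noncrossing pairings.*

**Proof:** Using the form, we may assume $l=0$. Let $\xi\in V^{\otimes m}$ be $Q$-coinvariant. There is a Hopf algebra map $Q\to A_o(\mathbb C^3)$ given by $u\mapsto\mathrm{Id}_{V_0}\otimes u$. So $\xi=\sum_\pi\xi_\pi\otimes t_\pi$ with unique $\xi_\pi\in V_0^{\otimes m}$, where $t_\pi\in(\mathbb C^3)^{\otimes m}$ is the vector of the pairing $\pi$.

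Let $g\in G$ act on $V_0\otimes e_0$, and trivially on $V_0\otimes e_{\pm1}$. This orthogonal map commutes with $\Lambda$. It therefore defines a character of $Q$, and so it fixes $\xi$.

The component of $\xi$ having colour $0$ exactly in the positions $i,j$ is
$$\sum_{\pi\ni\{i,j\}}\xi_\pi\otimes t'_{\pi\setminus\{i,j\}}.$$
Here the $t'$ are the pairing vectors of the plane $\langle e_1,e_{-1}\rangle$, and they are linearly independent. Thus $\xi_\pi$ is fixed by $G$ acting on the two ends of any one strand of $\pi$. This means that $\xi_\pi\in\Lambda^{\otimes m/2}$. $\square$

Let $\omega$ be the left $\mathcal C$-module $m\mapsto V^{\otimes m}$, and $\omega^*$ the dual right module.

**Lemma 4.2** *We have $\operatorname{Tor}^B_*(A,\mathbb C)\simeq\operatorname{Tor}^{\mathcal C}_*(\omega^*,\omega)$. If $A$ is left or right flat over $B$, then $\omega$ is flat over $\mathcal C$.*

**Proof:** Consider Hopf modules, that is, right $B$-modules in the category of right $A$-comodules. Let $u_m$ be the matrix of the comodule $V^{\otimes m}$. The Hopf module maps $V^{\otimes l}\otimes B\to V^{\otimes m}\otimes B$ are the matrices $u_m^{-1}fu_l$ having entries in $B$, where $f:V^{\otimes l}\to V^{\otimes m}$ is linear. The entries lie in $B$ exactly when $f\in\mathcal C(l,m)$, and $f$ is recovered by applying $-\otimes_B\mathbb C$.

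So $h(P)=\operatorname{Hom}^A(V^{\otimes\bullet},P)$ is a functor from Hopf modules to right $\mathcal C$-modules. By Banica's theorem it preserves and reflects exactness. It preserves direct sums, and sends $V^{\otimes m}\otimes B$ to $\mathcal C(-,m)$ and $A$ to $\omega^*$.

Resolve $A$ by a complex $P_\bullet$ of direct sums of Hopf modules $V^{\otimes m}\otimes B$. Then $h(P_\bullet)$ is a free resolution of $\omega^*$, and $h(P_\bullet)\otimes_{\mathcal C}\omega=P_\bullet\otimes_B\mathbb C$. This proves the first assertion.

A free resolution of any right $\mathcal C$-module is likewise of the form $h(P_\bullet)$, with $P_\bullet$ exact in positive degrees. The matrices $u_m$ give an isomorphism of complexes
$$P_\bullet\otimes_BA\simeq(P_\bullet\otimes_B\mathbb C)\otimes A.$$
So left flatness of $A$ implies flatness of $\omega$. Finally, $u_{ij}\mapsto u_{ij}$ defines an algebra anti-automorphism of $A$. It respects $\Delta$ and descends to $Q$, so it preserves $B$. Hence left and right flatness are equivalent. $\square$

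### 4.2 The filtration by through strands.

Let $J_m$ be the ideal of $\mathcal C$ spanned by the diagrams with at most $m$ through strands. Put
$$\Lambda_m=\Lambda^{\otimes m},\qquad D_m=\mathcal C(m,-)/J_{m-1},\qquad D'_m=\mathcal C(-,m)/J_{m-1}.$$
By Lemma 4.1, $D_m$ and $D'_m$ are free over $\Lambda_m$, and $J_m/J_{m-1}\simeq D_m\otimes_{\Lambda_m}D'_m$.

**Lemma 4.3** *For a $\Lambda_l$-module $X$ and a $\Lambda_m$-module $X'$, the space*
$$\operatorname{Tor}_*^{\mathcal C}(X\otimes_{\Lambda_l}D'_l,\ D_m\otimes_{\Lambda_m}X')$$
*is $\operatorname{Tor}_*^{\Lambda_m}(X,X')$ if $l=m$, and zero otherwise.*

**Proof:** By freeness, it suffices to show that $D'_l\otimes^{\mathbf L}_{\mathcal C}D_m$ is $\Lambda_m$ for $l=m$, and zero otherwise. By symmetry assume $m\le l$, and use induction on $m$. The projective module $\mathcal C(m,-)$ has a finite filtration with top quotient $D_m$, whose other quotients are sums of modules $D_j$ with $j<m$. These contribute nothing, by induction. So $D'_l\otimes^{\mathbf L}_{\mathcal C}D_m=D'_l(m)$, as required. $\square$

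Put $N=\operatorname{End}(V_0)/\Lambda$. For a word $w$ of $m$ colours, define a $\Lambda_m$-module $W_w$ as follows: in $V_0^{\otimes m}$, replace $V_0\otimes V_0$ by $N$ at each pair of consecutive positions coloured $(1,-1)$. These pairs are disjoint.

**Lemma 4.4** *The module $\omega$ is the union of an increasing sequence of submodules whose successive quotients are the $D_m\otimes_{\Lambda_m}W_w$, each word $w$ occurring once. The same holds for $\omega^*$, with the quotients $W_w\otimes_{\Lambda_m}D'_m$.*

**Proof:** Let $W_m=V^{\otimes m}/(J_{m-1}\omega)(m)$. There is a surjection
$$D_m\otimes_{\Lambda_m}W_m\to J_m\omega/J_{m-1}\omega.$$

Filter $V^{\otimes m}$ by colour words, ordered lexicographically with $1>0>-1$. A labelled cup has components coloured $(1,-1)$, $(0,0)$ and $(-1,1)$, of which the first is the largest. So in the induced filtration of $W_m$, the piece indexed by $w$ is a quotient of $W_w$.

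We show that all these surjections are bijective by counting dimensions. Put $\nu=\dim V$, $e=\dim\Lambda$ and $a_m=\sum_{|w|=m}\dim W_w$, with $a_{-1}=0$. Appending a letter gives $a_{m+1}=\nu a_m-ea_{m-1}$.

The rank of $D_m(l)$ over $\Lambda_m$ is $c(l,m)e^{(l-m)/2}$, where $c(l,m)$ counts the unlabelled diagrams. These numbers satisfy $c(l+1,m)=c(l,m-1)+c(l,m+1)$. Induction on $l$ gives
$$\sum_mc(l,m)e^{(l-m)/2}a_m=\nu^l=\dim\omega(l).$$
So none of the surjections has a kernel. The statement for $\omega^*$ follows by transposing with respect to the form. $\square$

### 4.3 A vanishing lemma.

Put $\Gamma=\operatorname{Ext}^*_\Lambda(V_0,V_0)$. It is dual to the homology of $\Theta=V_0\otimes^{\mathbf L}_\Lambda V_0$.

**Lemma 4.5** *Suppose that:*

*a) $HH_i(\Lambda)=0$ for $i>0$;*

*b) $V_0=\bigoplus_jX_j$ with $\operatorname{Ext}^*_\Lambda(X_j,X_j)=\mathbb C$, and the characters of the $X_j$ form a basis of $HH_0(\Lambda)^*$;*

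*c) $\Gamma$ is concentrated in degrees divisible by $n$.*

*Then, for all words $w,w'$ of length $m$, the space $\operatorname{Tor}_*^{\Lambda_m}(W_{w'},W_w)$ is concentrated in degrees divisible by $n$.*

**Proof:** On the set $\{1,\dots,m\}$, draw an edge for each factor $N$ of $W_w$ and for each factor $N$ of $W_{w'}$. The derived tensor product factors over the connected components of this graph. These are paths and double edges.

A path with $k\ge0$ edges contributes
$$V_0\otimes^{\mathbf L}_\Lambda N\otimes^{\mathbf L}_\Lambda\cdots\otimes^{\mathbf L}_\Lambda N\otimes^{\mathbf L}_\Lambda V_0,$$
with $k$ factors $N$. The map
$$V_0=\Lambda\otimes^{\mathbf L}_\Lambda V_0\longrightarrow\operatorname{End}(V_0)\otimes^{\mathbf L}_\Lambda V_0=V_0\otimes\Theta$$
is split by evaluation. So $N\otimes^{\mathbf L}_\Lambda V_0$ is a direct summand of $V_0\otimes\Theta$ in the derived category of $\Lambda$. By induction, the contribution of the path is a direct summand of $\Theta^{\otimes(k+1)}$.

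A double edge contributes the dual of $\operatorname{Ext}^*_{\Lambda\text{-}\Lambda}(N,\Lambda^\perp)$, where $\Lambda^\perp\subset\operatorname{End}(V_0)$ is the orthogonal for the trace form. Use the exact sequences of bimodules
$$0\to\Lambda\to\operatorname{End}(V_0)\to N\to0,\qquad0\to\Lambda^\perp\to\operatorname{End}(V_0)\to\Lambda^*\to0.$$
They give a spectral sequence converging to this Ext space, whose first page is the complex
$$\Gamma\otimes\Gamma\xrightarrow{\ \alpha\ }\Gamma\oplus\Gamma\xrightarrow{\ \tau\ }HH_*(\Lambda)^*.$$
The middle terms are $\operatorname{Ext}^*(\Lambda,\operatorname{End}V_0)$ and $\operatorname{Ext}^*(\operatorname{End}V_0,\Lambda^*)$.

The element $\gamma\otimes\gamma'$ acts on $\operatorname{End}(V_0)$ by $\psi\mapsto\gamma\psi\gamma'$. Hence $\alpha(\gamma\otimes\gamma')=(\gamma\gamma',\gamma'\gamma)$ for $\gamma'$ of degree zero. Also $\tau(\mathrm{Id}_{X_j},0)$ is the character of $X_j$.

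Taking for $\gamma'$ the idempotents $\mathrm{Id}_{X_j}$, we see that the image of $\alpha$ contains both copies of $\operatorname{Ext}^*(X_i,X_j)$ for $i\ne j$, and the elements $(\mathrm{Id}_{X_j},\mathrm{Id}_{X_j})$. So its cokernel is spanned by the $(\mathrm{Id}_{X_j},0)$. By a) and b), $\tau$ maps this cokernel isomorphically onto $HH_*(\Lambda)^*$. Therefore
$$\operatorname{Ext}^*_{\Lambda\text{-}\Lambda}(N,\Lambda^\perp)=\ker\alpha\subset\Gamma\otimes\Gamma,$$
and c) finishes the proof. $\square$

### 4.4 Proof of Theorem 4.1.

**The algebra and the module.** Put $r=3k$ if $n=2k-1$, $r=3k+1$ if $n=2k$, and $r=2$ if $n=\infty$. Let $\Lambda'$ be the path algebra of $1\to2\to\cdots\to r$, modulo the paths of length three.

Write $[i,j]$ for the uniserial module with top $i$ and socle $j$. The indecomposable projectives are $P_i=[i,\min(i+2,r)]$, and the indecomposable injectives are $[\max(1,j-2),j]$. Let $I=[1,2]$ if $3$ divides $r$, and $I=[1,1]$ otherwise. Put
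$$Z=P_1\oplus\cdots\oplus P_{r-1}\oplus I.$$
All these summands are injective, except possibly $P_{r-1}$. Each has endomorphism algebra $\mathbb C$ and no higher self-extensions.

The terms of the minimal projective resolution of $I$ are
$$P_1,P_3,P_4,P_6,\dots,P_r\quad\text{if }3\mid r,\qquad P_1,P_2,P_4,P_5,\dots,P_r\quad\text{otherwise}.$$
Since $P_r$ occurs exactly once, the dimension vectors of the summands of $Z$ form a basis of $\mathbb C^r$.

For finite $n$, the term $P_r$ is in degree $n$, and $P_{r-1}$ does not occur. As $\operatorname{Hom}(P_i,P_{r-1})\ne0$ exactly for $i=r-1,r$, the algebra $\operatorname{Ext}^*(Z,Z)$ is nonzero exactly in degrees $0$ and $n$. For $n=\infty$ the module $Z$ is injective, and this algebra lies in degree $0$.

Let $\Gamma'=\operatorname{End}_{\Lambda'}(Z)$. We claim that $\operatorname{End}_{\Gamma'}(Z)=\Lambda'$. The canonical map
$$X\to\operatorname{Hom}_{\Gamma'}(\operatorname{Hom}_{\Lambda'}(X,Z),Z)$$
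is bijective for the summands $X$ of $Z$, and it remains to check it for $X=P_r$.

There is an exact sequence $0\to P_r\to P_{r-1}\to I'$, where $I'$ is the injective hull of $[r-1,r-1]$ and is a summand of $Z$. The functor $\operatorname{Hom}(-,Z)$ turns it into a right exact sequence. This is clear for the injective summands of $Z$. For $P_{r-1}$ it holds because $\operatorname{End}(P_{r-1})\to\operatorname{Hom}(P_r,P_{r-1})$ is bijective. Applying $\operatorname{Hom}_{\Gamma'}(-,Z)$ proves the claim.

Take $V_0=Z\oplus Z^*$ with the hyperbolic form, and let $G$ be the group of units of $\Gamma'$. It spans $\Gamma'$, and its scalars act on $Z$ and $Z^*$ by inverse characters. Hence $\Lambda=\Lambda'\times\Lambda'^{\,op}$.

An algebra whose quiver has no oriented cycle has no higher Hochschild homology, and its $HH_0$ has the vertices as a basis [4]. So all the hypotheses of Lemma 4.5 hold. Assertion i) was proved in Section 4.1.

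**Assertion iii).** The $\Lambda$-module $V_0$ is not projective, because $I$ is not. Choose $X$ with $\operatorname{Tor}_1^\Lambda(X,V)\ne0$. The proof of Lemma 4.4 gives $J_m\omega/J_{m-1}\omega=D_m\otimes_{\Lambda_m}W_m$, with $W_1=V$. By Lemma 4.3,
$$\operatorname{Tor}_1^{\mathcal C}(X\otimes_\Lambda D'_1,\omega)=\operatorname{Tor}_1^\Lambda(X,V)\ne0.$$
So $\omega$ is not flat, and Lemma 4.2 applies.

**Assertion ii) for $2\le n\le\infty$.** By Lemmas 4.3 and 4.5, the Tor spaces between the filtration quotients of $\omega^*$ and of $\omega$ lie in degrees divisible by $n$. No two such degrees are consecutive, so all connecting homomorphisms vanish. Passing to the unions, we obtain an isomorphism of graded vector spaces
$$\operatorname{Tor}^B_*(A,\mathbb C)\simeq\bigoplus_m\ \bigoplus_{|w|=|w'|=m}\operatorname{Tor}^{\Lambda_m}_*(W_{w'},W_w).$$
The words $w=w'=(0,\dots,0)$ contribute $H_*(\Theta)^{\otimes m}$. So every degree divisible by $n$ occurs.

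**Assertion ii) for $n=1$.** By Lemma 4.2 and duality, we must show that $\operatorname{Ext}^q_{\mathcal C}(\omega,\omega)\ne0$ for all $q\geq1$.

A nonzero class in $\operatorname{Ext}^1(I,P_2)$ is given by a derivation $\Lambda'\to\operatorname{Hom}_{\mathbb C}(I,P_2)\subset\operatorname{End}(Z)$. Together with its transpose, it gives a derivation $\xi:\Lambda\to\operatorname{End}(V_0)$. This derivation commutes with $\dagger$, has traceless values, and has a nonzero class $[\xi]\in\Gamma^1$.

A labelled diagram acts on $\omega$ by a sum over the colourings of its endpoints. The two ends of a cup or cap have opposite colours, and those of a through strand have equal colours. Define the *height* of an endpoint as the sum of the colours to its left in its row. Since the diagram is noncrossing, the two ends of a strand of colour $0$ have the same height.

Fix $h\in\mathbb Z$. Modify the action over $\mathbb C[t]/(t^2)$ by letting a label $\lambda$ act as $\lambda+t\xi(\lambda)$ on the strands of colour $0$ and height $h$. This respects composition, for three reasons:

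- the height is constant along a composite strand of colour $0$;
- the map $\lambda\mapsto\lambda+t\xi(\lambda)$ is multiplicative and commutes with $\dagger$;
- the values of closed loops are unchanged, because $\xi$ is traceless.

We thus obtain a first-order deformation of $\omega$, hence a class $\theta_h\in\operatorname{Ext}^1_{\mathcal C}(\omega,\omega)$.

Evaluation at the object $m$ is an exact functor to $\Lambda_m$-modules, and there all these deformations preserve the decomposition by colour words. Take the word $(0,1,0,1,\dots,0)$ with $q$ zeros. Their heights are $0,\dots,q-1$. On this summand, the Yoneda product $\theta_0\cdots\theta_{q-1}$ restricts to
$$\pm[\xi]\otimes1\otimes[\xi]\otimes\cdots\otimes1\otimes[\xi],$$
which is nonzero by the Künneth formula.

The last sentence of the theorem now follows from Theorem 3.1. $\square$
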